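\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Light-like points under sharp regularity assumptions]{Hypersurfaces with light-like points\\ under sharp regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
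\maketitle

\begin{abstract}
Consider a hypersurface of bounded mean curvature in a Lorentzian manifold, possibly of mixed causal type. We show that if it is of class $C^{1,1}$, then it contains a light-like geodesic through each of its degenerate light-like points. In particular, this settles the $C^2$-case, which was left open by Umehara and Yamada. We also determine the exact threshold. Let $\mu$ be a modulus of continuity such that $\mu(r)=O(r^\theta)$ for some $\theta>1/2$. Then the assertion holds for all $C^{1,\mu}$-hypersurfaces if and only if $\int_0 dr/\mu(r)=\infty$. The same condition governs how fast the mean curvature may diverge at the light-like points. Finally, for non-zero constant mean curvature, every light-like point is degenerate in the class $C^{2,\alpha}$ if $\alpha>1/2$, but not if $\alpha=1/2$.
\end{abstract}

\section*{Introduction}

Let $(M,g)$ be a $C^\infty$ Lorentzian manifold of dimension $n+1\ge3$, and let $F:U\to M$ be a $C^1$-immersion of a domain $U\subset\R^n$. As in Umehara--Yamada \cite{UY1}, we write $B_F$ for the determinant of the matrix of the first fundamental form $ds^2$, and put
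\[
U_+:=\{B_F>0\},\qquad U_-:=\{B_F<0\},\qquad \Sigma_F:=\{B_F=0\}.
\]
These are the sets of space-like, time-like and \emph{light-like points}. We call $o\in\Sigma_F$ \emph{degenerate} if $B_F$ is differentiable at $o$ with vanishing differential. When $F$ is of class $C^2$, its mean curvature on $U\setminus\Sigma_F$ has the form
\[
H_F=\frac{A_F}{n|B_F|^{3/2}},
\]
where $A_F$ is a continuous function on all of $U$ (cf.\ \cite[Section 1]{UY1}).

The \emph{line theorem} asserts that, under suitable hypotheses, a light-like geodesic of $M$ lying on the hypersurface passes through each degenerate light-like point. Klyachin \cite{Kl} proved it for zero mean curvature surfaces of class $C^3$ in the Lorentz-Minkowski space $\R^3_1$. Umehara and Yamada \cite[Theorem A]{UY1} proved it for arbitrary $M$ when $F$ is $C^4$ and $A_F=\varphi B_F$ for a $C^2$-function $\varphi$. In \cite{UY2} they weakened this to $F\in C^3$ and $\varphi\in C^1$, and posed the case $F\in C^2$ as an open problem. For non-zero constant mean curvature, their result requires real analyticity \cite[Theorems D and E]{UY1}.

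By a \emph{modulus} we mean a continuous, concave and strictly increasing function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$. It is called an \emph{Osgood modulus} if
\[
\int_0^1\frac{dr}{\mu(r)}=\infty .
\]
For instance, $r$ and $r\log(1/r)$ define Osgood moduli near $r=0$, whereas $r\log^2r$ and $r^\theta$ ($\theta<1$) do not. We denote by $\W_\mu$ the class of immersions $F$ with the following two properties:
\begin{itemize}
\item[(W1)] $F$ is of class $C^{1,\mu}$, that is, its first derivatives locally have a constant multiple of $\mu$ as a modulus of continuity.
\item[(W2)] $H_F$ exists on $U\setminus\Sigma_F$ in the weak sense (see Section 1), and for each compact set $K\subset U$ there is a constant $C$ such that
\[
|H_F|\,|B_F|^{3/2}\le C\mu(|B_F|)\qquad\text{a.e.\ on }K\setminus\Sigma_F.
\]
\end{itemize}
If $F$ is $C^{1,1}$, then (W2) means $|A_F|\le C\mu(|B_F|)$ a.e.\ on $K\setminus\Sigma_F$. Hypersurfaces of bounded mean curvature satisfy (W2) for every $\mu$.

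At a light-like point, the kernel of $ds^2$ is a line. A regular $C^1$-curve in $\Sigma_F$ that is everywhere tangent to this line is called a \emph{characteristic curve}; its image under $F$ is a null curve. We identify curves, including geodesics, that differ by a change of parameter. Our main result is the following:

\begin{introtheorem}\label{thm:A}
Let $\mu$ be an Osgood modulus and $F\in\W_\mu$. Then each $o\in\Sigma_F$ is an interior point of a unique inextendible characteristic curve $\gamma$, and $\hat\gamma:=F\circ\gamma$ has the following properties.
\begin{enumerate}
\item[(1)] If $B_F$ does not change sign near $o$, then $\hat\gamma$ is a light-like geodesic.
\item[(2)] Suppose that $\mu(r)=O(r^\theta)$ as $r\to0$ for some $\theta>1/2$. Then $B_F$ is differentiable at every light-like point, $\hat\gamma$ is a $C^2$-curve, and exactly one of the following holds:
\begin{enumerate}
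\item[(a)] No point of $\gamma$ is degenerate, the covariant acceleration of $\hat\gamma$ is nowhere proportional to its velocity, and $\gamma$ lies in $\overline{U_+}\cap\overline{U_-}$.
\item[(b)] Every point of $\gamma$ is degenerate, and $\hat\gamma$ is a light-like geodesic.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

The proof is completed in Section 4. For $n=2$ and $F\in C^4$ with $A_F=\varphi B_F$, $\varphi\in C^2$, the alternative in (2) was found in \cite[Corollary C]{UY1}; see also \cite{Kl,UY0}. Taking $\mu(r)=r$, we obtain an affirmative answer to the problem in \cite{UY2}:

\begin{introcorollary}\label{cor:B}
Let $F$ be of class $C^{1,1}$, for example of class $C^2$. Suppose that $H_F$ is bounded or, more generally, that $A_F/B_F$ is bounded on $U\setminus\Sigma_F$. If $o$ is a degenerate light-like point, then $F(\Sigma_F)$ contains a light-like geodesic through $F(o)$ which comes from degenerate light-like points only.
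\end{introcorollary}

The next result, proved in Section 5, shows that the Osgood condition is necessary both in (W1) and in (W2), and that the bound $\theta>1/2$ cannot be improved.

\begin{introtheorem}\label{thm:C}
Let $n\ge2$ and $M=\R^{n+1}_1$. In each of the following classes there is an immersion $F$ with a degenerate light-like point $o$ such that $F(\Sigma_F)$ contains no light-like segment through $F(o)$:
\begin{enumerate}
\item[(1)] $C^{1,\mu}$-immersions which are smooth, time-like and of zero mean curvature outside $\Sigma_F$, where $\mu$ is any given modulus that is not Osgood;
\item[(2)] $C^\infty$-immersions with $B_F\ge0$ and $|A_F|\le\mu(B_F)$, where $\mu$ is any given modulus that is not Osgood;
\item[(3)] the class $\W_\mu$, for a certain Osgood modulus with $\mu(r)=O(r^{1/2})$.
\end{enumerate}
\end{introtheorem}

Thus, among the moduli with $\mu(r)=O(r^\theta)$ for some $\theta>1/2$, the line theorem holds for zero mean curvature $C^{1,\mu}$-hypersurfaces precisely when $\mu$ is Osgood. For hypersurfaces that do not change type, this equivalence is valid for all moduli. In particular, the line theorem is true for log-Lipschitz tangent planes, and false in $\bigcap_{\theta<1}C^{1,\theta}$. We do not know whether the phenomenon in (3) can occur with bounded mean curvature.

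Time-like zero mean curvature surfaces of class $C^1$ with isolated light-like points were given by Paxton \cite[Example 5.14]{P}. Our example for (1) is likewise a sum of two null curves. What is added is the degeneracy of the point and the control of the modulus.

When the mean curvature stays away from zero, degeneracy need not be assumed. This was shown in \cite[Theorem D]{UY1} for real analytic $F$ and $H_F$, using \cite{HKKUY}. In Section 6 we find the optimal H\"older exponent:

\begin{introtheorem}\label{thm:D}
Let $F$ be of class $C^{2,\alpha}$ with $\alpha>1/2$, and let $\log|H_F|$ be bounded on $U\setminus\Sigma_F$. Then every light-like point is degenerate, and its image lies on a light-like geodesic contained in $F(\Sigma_F)$. This fails for $\alpha=1/2$: there is a $C^{2,1/2}$-surface in $\R^3_1$ with $H_F=1$ which changes type along a null helix.
\end{introtheorem}

The time-like points in Theorem \ref{thm:C}\,(1) cannot be avoided. In Section 7 we deduce the following from the work of Bartnik and Simon \cite{BS} on light segments of variational solutions (see \cite{DM} for recent progress on that subject):

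\begin{introproposition}\label{prop:E}
Suppose that a $C^1$-graph in $\R^{n+1}_1$ has no time-like points, and has bounded weak mean curvature on its space-like part. Then it contains a light-like segment through each light-like point. If the graph is entire and has a light-like point, it is a light-like hyperplane.
\end{introproposition}

Combined with the Calabi--Cheng--Yau theorem \cite{CY}, this extends the Bernstein-type theorem of \cite{AHUY} to $C^1$-graphs.

The proofs in \cite{UY1,UY2} differentiate the equation $A_F=\varphi B_F$ once, which is why they need a third derivative. We use a transport equation instead. For the graph of a $C^2$-function $f$ in $\R^{n+1}_1$, one has $B_F=1-|\nabla f|^2$, and the formula for $A_F$ in \cite[Appendix B]{UY1} can be read as
\[
\nabla f\cdot\nabla B_F=2B_F\triangle f-2A_F .
\]
If $|A_F|\le C|B_F|$, the gradient flow of $f$ therefore changes $B_F$ only by bounded factors. This flow is bi-Lipschitz, so it preserves degenerate light-like points. Its trajectories have acceleration $-\nabla B_F/2$, and hence those through such points are straight.

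Below $C^{1,1}$, the function $\triangle f$ may be unbounded and the flow need not be Lipschitz. We then regard the mean curvature equation as a continuity equation for the density $|B_F|^{-1/2}$, as in the fluid mechanical interpretation in \cite{fluid}. We treat it by a commutator estimate of the kind used by Friedrichs and by DiPerna--Lions \cite{DL} (Section 2). The differentiability of $B_F$ on $\Sigma_F$ is recovered by a dyadic iteration in the manner of Campanato (Section 3).

\section{Preliminaries}

We multiply $\mu$ by a constant so that $\mu(1)=1$, and set
\[
L(r):=\mu(r)/r .
\]
By concavity, $L$ is non-increasing, $r\le\mu(r)\le1$ on $[0,1]$, and
\begin{equation}\label{eq:mu}
\mu(\lambda r)\le\max(1,\lambda)\,\mu(r),\qquad \mu(r')\le L(r)(r'+r)
\end{equation}
for all positive $\lambda,r,r'$.

Let $\nu$ be a continuous unit normal field on $U\setminus\Sigma_F$. A locally integrable function $H_F$ on $U\setminus\Sigma_F$ is the \emph{weak mean curvature} of $F$ if the following holds. For each $C^1$-variation compactly supported in $U\setminus\Sigma_F$, with variation field $X$, the first variation of the area $\int\sqrt{|B_F|}\,du$ equals
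\[
\pm n\int H_F\,g(\nu,X)\sqrt{|B_F|}\,du .
\]
The sign is the one valid for smooth immersions, and is locally constant. For $C^{1,1}$-immersions this is the usual mean curvature, defined a.e.

We fix $F\in\W_\mu$ and $o\in\Sigma_F$, and take Gaussian coordinates $(t,x)$ centered at $F(o)$, in which
\[
g=-dt^2+\sum_{i,j=1}^n h_{ij}(t,x)\,dx_i\,dx_j .
\]
The tangent hyperplane at $o$ does not contain $\partial_t$. So, after a change of parameters as regular as $F$, we have $F(x)=(f(x),x)$ near $o=0$. This change multiplies $B_F$ by a positive continuous function. It therefore affects neither (W2), nor the differentiability of $B_F$ at a light-like point, nor degeneracy. With $(h^{ij}):=(h_{ij})^{-1}$ and
\[
b(t,x,p):=1-\sum_{i,j}h^{ij}(t,x)p_ip_j,
\]
we define
\[
B:=b(f,x,\nabla f),\qquad V:=-\tfrac12 b_p(f,x,\nabla f),\qquad w:=\sgn(B)\sqrt{|B|}.
\]
Here $\nabla$, $\dv$, the dot product and $|\cdot|$ are Euclidean. Since $B_F=\det(h_{ij})B$, we may work with $B$ in place of $B_F$. At a light-like point, $dF(V)=\partial_t+V$ is $g$-dual to the conormal $-dt+df$, so $V$ spans the kernel of $ds^2$. Hence \emph{the characteristic curves are the integral curves of $V$ contained in $\{B=0\}$}. For values $w,w'$ corresponding to $B,B'$, we have
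\begin{equation}\label{eq:wB}
\tfrac12|w-w'|(|w|+|w'|)\le|B-B'|\le|w-w'|(|w|+|w'|).
\end{equation}

In Sections 1--4 we work in a small ball around $o$, which will be shrunk finitely many times. On it, $|B|\le1$, and $\nabla f$, $B$, $V$ have modulus of continuity $C\mu$. The letter $C$ denotes constants independent of the points, curves and scales under consideration. The scales $r$ and $\ell$ are always sufficiently small. By Peano's theorem, there is a fixed short interval on which integral curves of $V$ exist from every point near $o$ and stay in the ball. All integral curves are considered on such an interval.

\begin{lemma}\label{lem:div}
On $\{B\ne0\}$ it holds in the sense of distributions that
\begin{equation}\label{eq:div}
\dv\Bigl(\frac Vw\Bigr)=\frac qw,\qquad q=q_0\pm nH_Fw,
\end{equation}
where $q_0$ is a smooth function of $(f,x,\nabla f)$. In particular, $|q|\le CL(|B|)$.
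\end{lemma}

\begin{proof}
Put $J:=\sqrt{\det(h_{ij})}$. The area integrand is $J\sqrt{|b|}$. Along the graph, its derivatives with respect to $p$ and $t$ are $-JV/w$ and $(BJ_t+Jb_t/2)/w$. Consider the variation $f+\varepsilon\zeta$ with $\zeta\in C^1_c(\{B\neq0\})$. Since $|g(\nu,\partial_t)|=1/|w|$, we get
\[
\int\frac{-JV\cdot\nabla\zeta+(BJ_t+Jb_t/2)\zeta}{w}\,dx=\pm n\int H_FJ\zeta\,dx .
\]
Replacing $\zeta$ by $\zeta/J(f(x),x)$ gives \eqref{eq:div}. The estimate follows from (W2) and $L(|B|)\ge1$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $z(s)$ be the difference of two integral curves of $V$. If $|z(s')|\le\ell$ and $|s-s'|\le1/L(\ell)$, then
\[
|z(s)|\le C\ell,\qquad |z(s)-z(s')|\le C|s-s'|\,\mu(\ell).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, $|\dot z|\le C\mu(|z|)\le CL(\ell)(|z|+\ell)$. Gronwall's inequality gives the first estimate, and then $|\dot z|\le C\mu(\ell)$ gives the second.
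\end{proof}

We shall use the Osgood condition in the following discrete form.

\begin{lemma}\label{lem:osg}
Let $\mu$ be an Osgood modulus, $a>0$, and $u$ a non-negative function on an interval. Suppose that
\[
u(s)\le C\bigl(u(s')+\mu(r)^a\bigr)\qquad\text{whenever $0<r\le r_0$ and $|s-s'|\le1/L(r)$}.
\]
If $u$ has a zero, then it vanishes identically.
\end{lemma}

\begin{proof}
We may assume $C\ge1$. Define $r_j$ by $\mu(r_j)^a=(2C)^{-j}\mu(r_0)^a$. Since
\[
\int_{r_{j+1}}^{r_j}\frac{dr}{\mu(r)}\le\frac{r_j}{\mu(r_{j+1})}=\frac{(2C)^{1/a}}{L(r_j)},
\]
the series $\sum1/L(r_j)$ diverges. If $u(s')\le\mu(r_j)^a$ and $|s-s'|\le1/L(r_j)$, then $u(s)\le\mu(r_{j-1})^a$. Starting from a zero $s_0$ and iterating, we obtain $u(s)\le\mu(r_i)^a$ whenever $|s-s_0|\le\sum_{j=i+1}^N1/L(r_j)$. Let first $N\to\infty$ and then $i\to\infty$.
\end{proof}

\section{Propagation of light-like points}

The following estimate is the only place in the proof of Theorem \ref{thm:A} where the mean curvature enters. It does not require $\mu$ to be Osgood.

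\begin{proposition}\label{prop:tr}
Let $m\ge\sqrt r$ be a number such that $|w(x)-w(x')|\le m$ whenever $|x-x'|\le r$. Then each integral curve $\gamma$ of $V$ satisfies
\begin{equation}\label{eq:tr}
|w(\gamma(s))-w(\gamma(s'))|\le C\bigl(m+|s-s'|\,L(r)\,|w(\gamma(s'))|\bigr)
\end{equation}
for $|s-s'|\le1/L(r)$.
\end{proposition}

\begin{proof}
Let $\eta_r\geq0$ be a standard mollifier supported in the ball of radius $r$. Take a point $x$ with $|w(x)|\ge2m$. On the closed $r$-ball around $x$, the function $w$ has constant sign, and $|w|$ lies between $|w(x)|/2$ and $3|w(x)|/2$. In particular $|B|\ge m^2\ge r$, and so $|q|\le CL(r)$ there. The function $\rho:=\eta_r*(1/|w|)$ is smooth near $x$, and
\begin{equation}\label{eq:rho}
\bigl|\rho(x)^{-1}-|w(x)|\bigr|\le m .
\end{equation}
By \eqref{eq:div},
\[
V(x)\cdot\nabla\rho(x)=\int\frac{(V(x)-V(y))\cdot\nabla\eta_r(x-y)+q(y)\,\eta_r(x-y)}{|w(y)|}\,dy .
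\]
Since $|V(x)-V(y)|\le C\mu(r)$ and $\int|\nabla\eta_r|\le C/r$, it follows that
\[
|V\cdot\nabla\log\rho|\le CL(r)\qquad\text{on }\{|w|\ge2m\}.
\]
If $|w\circ\gamma|\ge2m$ between $s'$ and $s$, we integrate this along $\gamma$. Together with \eqref{eq:rho}, this gives \eqref{eq:tr}.

Otherwise $|w\circ\gamma|<2m$ somewhere between $s'$ and $s$. If $|w(\gamma(s))|>2m$, we apply the case just proved, starting from the parameter between $s'$ and $s$ which is nearest to $s$ among those with $|w\circ\gamma|=2m$. Thus $|w(\gamma(s))|\le Cm$ in any case. In the same way $|w(\gamma(s'))|\le Cm$, and \eqref{eq:tr} follows.
\end{proof}

By \eqref{eq:wB}, we can always take $m=C\sqrt{\mu(r)}$. This yields
\begin{equation}\label{eq:trB}
|B(\gamma(s))|\le C\bigl(|B(\gamma(s'))|+\mu(r)\bigr)\qquad(|s-s'|\le1/L(r)).
\end{equation}

\begin{corollary}\label{cor:inv}
If $\mu$ is Osgood, then $V$ generates a local flow of homeomorphisms which preserves each of $\Sigma_F$, $U_+$ and $U_-$.
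\end{corollary}

\begin{proof}
By Osgood's classical theorem (cf.\ \cite{Ha}), integral curves of $V$ are unique, and hence depend continuously on the initial point. By \eqref{eq:trB} and Lemma \ref{lem:osg}, $B$ vanishes either identically or nowhere along each of them.
\end{proof}

We next relate the values of $B$ near an integral curve $\gamma$ to the bending of $\gamma$. We set
\[
p(s):=\nabla f(\gamma(s)),\qquad P(s):=-2p(s)+\int_0^s(b_x+b_t\,p)\,ds,
\]
where the derivatives of $b$ are evaluated at $(f(\gamma(s)),\gamma(s),p(s))$. If $f$ were $C^2$, we would have $\dot P=\nabla B\circ\gamma$. The following is a substitute for this identity.

\begin{proposition}\label{prop:HJ}
For $s_1<s_2$ and $z\in\R^n$ with $|z|\le\ell$,
\begin{equation}\label{eq:HJ}
\begin{split}
\Bigl|\int_{s_1}^{s_2}\bigl(B(\gamma(s)+z)-B(\gamma(s))\bigr)ds&-\bigl(P(s_2)-P(s_1)\bigr)\cdot z\Bigr|\\
&\le C\bigl(\ell\mu(\ell)+(s_2-s_1)\mu(\ell)^2\bigr).
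\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We have $f(\gamma+z)-f(\gamma)=p\cdot z+O(\ell\mu(\ell))$ and $\nabla f(\gamma+z)-p=O(\mu(\ell))$. Since $\ell\le\mu(\ell)$ and $b_p=-2\dot\gamma$, Taylor's formula for $b$ gives
\begin{align*}
B(\gamma+z)-B(\gamma)&=(b_x+b_tp)\cdot z-2\dot\gamma\cdot\bigl(\nabla f(\gamma+z)-\nabla f(\gamma)\bigr)+O(\mu(\ell)^2)\\
&=(b_x+b_tp)\cdot z-2\frac{d}{ds}\bigl(f(\gamma+z)-f(\gamma)\bigr)+O(\mu(\ell)^2).
\end{align*}
We integrate this, and use the expansion of $f(\gamma+z)-f(\gamma)$ once more at $s_1$ and $s_2$.
\end{proof}

\begin{lemma}\label{lem:acc}
Suppose that $B\circ\gamma=0$ and that $P$ is $C^1$. Then $\hat\gamma=F\circ\gamma$ is $C^2$, and its covariant acceleration is proportional to its velocity exactly where $\dot P=0$.
\end{lemma}

\begin{proof}
The velocity of $\hat\gamma$ is $g$-dual to $\xi:=-dt+\sum p_i\,dx_i$, which is $C^1$ by assumption. With $x_0:=t$, the covariant derivative of $\xi$ along $\hat\gamma$ has the components
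\[
\dot\xi_\alpha+\frac12\sum_{\beta,\delta}\frac{\partial g^{\beta\delta}}{\partial x_\alpha}\xi_\beta\xi_\delta=\dot\xi_\alpha-\frac12 b_{x_\alpha}.
\]
Substituting $2\dot p=b_x+b_tp-\dot P$, we get
\[
\frac{D\xi}{ds}=\frac{b_t}2\,\xi-\frac12\sum_i\dot P_i\,dx_i .
\]
The $dt$-component of $\xi$ is non-zero, so the assertion follows.
\end{proof}

\section{Differentiability of $B_F$ at light-like points}

In this section we let
\[
\mu(r)=r^{1/2+\delta}\qquad(0<\delta\le1/2).
\]
Integral curves of $V$ need not be unique now, and any choice of them will do. Our aim is the following:

\begin{proposition}\label{prop:diff}
There are $\varepsilon\in(0,1)$ and a continuous map $k:\{B=0\}\to\R^n$ such that
\begin{equation}\label{eq:diff}
|B(x+z)-k(x)\cdot z|\le C|z|^{1+\varepsilon}
\end{equation}
for all light-like points $x$ near $o$ and all small $z$.
\end{proposition}

We first show that any H\"older estimate for $w$ gives a better approximation of $B$ by affine functions.

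\begin{lemma}\label{lem:aff}
Suppose that $w$ is H\"older continuous near $o$ with exponent $\tau\in(0,1/2)$. Then for each $x$ near $o$ and each small $\ell$ there is a vector $k(x,\ell)$ such that
\begin{equation}\label{eq:aff}
|B(x+z)-B(x)-k(x,\ell)\cdot z|\le C\bigl(|w(x)|+\ell^\tau\bigr)\ell^{\tau(1+\delta)}\qquad(|z|\le\ell).
\end{equation}
\end{lemma}

\begin{proof}
We set
\[
R:=|w(x)|+\ell^\tau,\qquad T:=\ell/R\le\ell^{1/2},\qquad r:=\ell^{1+\delta}.
\]
Since $(1+\delta)(\frac12-\delta)\le\frac12(1-\delta)$, we have $L(r)\le\ell^{(\delta-1)/2}$. Consequently
\begin{equation}\label{eq:scales}
TL(\ell)\le TL(r)\le1,\qquad TL(r)R\le r^{1/2}\le r^\tau,\qquad T\mu(\ell)\le r .
\end{equation}

Let $|z|\le\ell$, and let $\gamma$ and $\gamma_z$ be integral curves starting at $x$ and at $x+z$, with $\gamma$ chosen independently of $z$. We have $|w(x+z)|\le CR$. So Proposition \ref{prop:tr} with $m=Cr^\tau$, together with \eqref{eq:scales}, gives
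\[
|w(\gamma_z(s))-w(x+z)|\le Cr^\tau\qquad(0\le s\le T).
\]
By Lemma \ref{lem:sep} and \eqref{eq:scales}, $|\gamma_z(s)-\gamma(s)-z|\le Cr$. Hence $|w(\gamma(s)+z)-w(x+z)|\le Cr^\tau$. Since $r^\tau\le R$, we deduce from \eqref{eq:wB} that
\[
|B(\gamma(s)+z)-B(x+z)|\le CRr^\tau\qquad(0\le s\le T).
\]
This includes the case $z=0$. We now apply \eqref{eq:HJ} on $[0,T]$ and divide by $T$. With $k(x,\ell):=(P(T)-P(0))/T$, we obtain
\[
|B(x+z)-B(x)-k(x,\ell)\cdot z|\le C\bigl(Rr^\tau+R\mu(\ell)+\mu(\ell)^2\bigr).
\]
Finally, $\mu(\ell)\le r^{1/2}\le r^\tau\le R$, so the right-hand side is at most $CRr^\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Suppose that $w$ is H\"older continuous with exponent $\tau<1/2$. Fix a small $\ell_0$, and consider the scales $\ell=2^{-j}\ell_0$. By \eqref{eq:aff}, we have $|k(x,\ell_0)|\le C$ and
\begin{equation}\label{eq:tel}
|k(x,\ell)-k(x,\ell/2)|\le C\bigl(|w(x)|\,\ell^{\tau(1+\delta)-1}+\ell^{\tau(2+\delta)-1}\bigr).
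\end{equation}

Assume first that $\tau':=\tau(1+\delta/2)<1/2$. Then both exponents in \eqref{eq:tel} are negative. Summing from $\ell_0$ down to $\ell$, we get
\[
\ell\,|k(x,\ell)|\le C\bigl(|w(x)|\,\ell^{\tau(1+\delta)}+\ell^{2\tau'}\bigr).
\]
Let $\ell/2<|z|\le\ell$ and $\Delta:=|w(x+z)-w(x)|$. By \eqref{eq:wB} and \eqref{eq:aff},
\[
\tfrac12\Delta\max(|w(x)|,\Delta)\le|B(x+z)-B(x)|\le C\bigl(|w(x)|\,\ell^{\tau(1+\delta)}+\ell^{2\tau'}\bigr).
\]
Hence $\Delta\le C\ell^{\tau'}$, that is, $w$ is H\"older continuous with exponent $\tau'$ on a smaller ball.

By \eqref{eq:wB}, we may start with any exponent $\tau_0\le1/4$. We choose $\tau_0$ so that none of the numbers $\tau_0(1+\delta/2)^j$ equals $1/2$. After finitely many steps we reach an exponent $\tau<1/2$ for which
\[
\varepsilon:=\tau(2+\delta)-1>0 .
\]
If $x$ is light-like, then $w(x)=0$, and \eqref{eq:tel} now shows that $k(x,2^{-j}\ell_0)$ converges to a vector $k(x)$ with $|k(x,\ell)-k(x)|\le C\ell^\varepsilon$. Inserting this into \eqref{eq:aff} gives \eqref{eq:diff}. For each unit vector $e$, the function $k(x)\cdot e$ is the uniform limit of $B(x+\ell e)/\ell$ as $\ell\to0$. So $k$ is continuous.
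\end{proof}

\section{Proof of Theorem \ref{thm:A}}

By Corollary \ref{cor:inv}, the unique integral curve of $V$ through a light-like point stays in $\Sigma_F$. This proves the local existence and uniqueness of characteristic curves, and the inextendible curve $\gamma$ is obtained by continuation.

\begin{proof}[Proof of {\rm(1)}]
Suppose that $B_F\ge0$ near $o$; the case $B_F\le0$ is the same. By Corollary \ref{cor:inv}, the set of parameters $s$ such that $B_F\ge0$ near $\gamma(s)$ is open and closed. Hence $B_F\geq0$ near every point of $\gamma$, and it suffices to consider a short arc.

The integral in \eqref{eq:HJ} is then non-negative for every small $z$. Taking $z$ of length $\ell$ and opposite to $P(s_2)-P(s_1)$, we get
\[
|P(s_2)-P(s_1)|\le C\bigl(\mu(\ell)+\mu(\ell)^2/\ell\bigr).
\]
An Osgood modulus satisfies $\liminf_{\ell\to0}\mu(\ell)^2/\ell=0$, because $1/\sqrt{\ell}$ is integrable at $0$. So $P$ is constant, and $\hat\gamma$ is a geodesic by Lemma \ref{lem:acc}.
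\end{proof}

\begin{proof}[Proof of {\rm(2)}]
The immersion $F$ also belongs to the class defined by the modulus $r^\theta$. So Proposition \ref{prop:diff} applies, and $B$ is differentiable at each light-like point $x$, with gradient $k(x)$. From now on, $\mu$ again denotes the given Osgood modulus.

We put $z=\ell e$ in \eqref{eq:HJ}, where $e$ is a unit vector, divide by $\ell$, and let $\ell\to0$. Since $\mu(\ell)^2/\ell\to0$, we obtain
\[
P(s_2)-P(s_1)=\int_{s_1}^{s_2}k(\gamma(s))\,ds .
\]
Thus $P$ is $C^1$ and $\dot P=k\circ\gamma$. By Lemma \ref{lem:acc}, $\hat\gamma$ is $C^2$, and its acceleration is proportional to its velocity exactly at the degenerate points. Near a non-degenerate point, $B$ takes both signs by \eqref{eq:diff}.

It remains to show that $u(s):=|k(\gamma(s))|$ vanishes either everywhere or nowhere. By connectedness, it suffices to do this on a short arc. Let $r$ be small, let $|s-s'|\le1/L(r)$, and set $\ell:=\sqrt{\mu(r)}$. Then $\ell\ge r$, and so $|s-s'|\le1/L(\ell)$. Choose $z$ with $|z|=\ell$ and $k(\gamma(s))\cdot z=u(s)\ell$. Let $\gamma_1$ be the integral curve with $\gamma_1(s)=\gamma(s)+z$. By Lemma \ref{lem:sep}, $|\gamma_1(s')-\gamma(s')|\le C\ell$. Using \eqref{eq:diff}, then \eqref{eq:trB}, and then \eqref{eq:diff} again, we find
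\[
u(s)\ell-C\ell^{1+\varepsilon}\le|B(\gamma_1(s))|\le C\bigl(|B(\gamma_1(s'))|+\ell^2\bigr)\le C\bigl(u(s')\ell+\ell^{1+\varepsilon}\bigr).
\]
Therefore
\[
u(s)\le C\bigl(u(s')+\mu(r)^{\varepsilon/2}\bigr),
\]
and Lemma \ref{lem:osg} completes the proof.
\end{proof}

Corollary \ref{cor:B} is the case $\mu(r)=r$ of assertion (2).

\section{Proof of Theorem \ref{thm:C}}

It is enough to treat $n=2$, since we can take the product with the Euclidean space $\R^{n-2}$. We write the metric of $\R^3_1$ as $dx^2+2\,dy\,dv$ and consider graphs $v=u(x,y)$ near the origin $o$. The formulas for $A_F$ and $B_F$ are collected in Appendix A.

\begin{lemma}\label{lem:phi}
Suppose that $\mu$ is not Osgood. Then there are an increasing concave function $\tilde\mu$ on an interval $[0,r_0]$ and a strictly increasing odd $C^\infty$-function $\phi$ near $0$, flat at $0$, such that
\[
0<\tilde\mu(r)\le\min(\mu(r),r\log^2r)\quad(r>0),\qquad \phi'=\tilde\mu(|\phi|).
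\]
\end{lemma}

\begin{proof}
Near $0$, the function $\mu_1:=\min(\mu,r\log^2r)$ is increasing and concave, and $1/\mu_1$ is integrable. Let $\eta$ be a smooth probability density supported in $(1/2,1)$, and put $\tilde\mu(r):=\int\mu_1(\lambda r)\eta(\lambda)\,d\lambda$. This function is increasing, concave, and smooth for $r>0$. It satisfies $\mu_1/2\le\tilde\mu\le\mu_1$ and $r^j|\tilde\mu^{(j)}(r)|\le C_jr\log^2r$.

Define $\phi(s)$ for $s\ge0$ by $\int_0^{\phi(s)}dr/\tilde\mu(r)=s$, and extend it as an odd function. For $s>0$, the derivative $\phi^{(j)}(s)$ is the value of $(\tilde\mu\,d/dr)^jr=O(r\log^{2j}r)$ at $r=\phi(s)$. It tends to $0$ as $s\to0$, so $\phi$ is smooth and flat at $0$.
\end{proof}

\begin{example}[Proof of (1)]
Consider the map given by
\[
x=\phi(s_1)-\phi(s_2),\qquad y=s_1+s_2,\qquad
v=-\frac12\int_0^{s_1}(\phi')^2-\frac12\int_0^{s_2}(\phi')^2 .
\]
It is a sum of two null curves. We write $\phi_i:=\phi(s_i)$ and $\phi_i':=\phi'(s_i)$, and denote by $\Delta$ the difference between the values at two parameter points. If $\Delta s_1\Delta s_2\le0$, then $|\Delta x|=|\Delta\phi_1|+|\Delta\phi_2|$. Otherwise $|\Delta y|=|\Delta s_1|+|\Delta s_2|$. In both cases
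\begin{equation}\label{eq:inj}
|\Delta\phi_1|+|\Delta\phi_2|\le C(|\Delta x|+|\Delta y|).
\end{equation}
So $(s_1,s_2)\mapsto(x,y)$ is injective, and hence a homeomorphism onto a neighborhood of $o$. Its Jacobian $\phi_1'+\phi_2'$ is positive except at the origin. The image is thus the graph of a continuous function $u$ which is smooth outside $o$, where
\[
u_x=\frac{\phi_2'-\phi_1'}2,\qquad u_y=-\frac{\phi_1'\phi_2'}2,\qquad B_F=-\frac{(\phi_1'+\phi_2')^2}4 .
\]
These expressions extend continuously to $o$, so $u$ is $C^1$. Since $\tilde\mu$ is subadditive, $|\Delta\phi_i'|\le\tilde\mu(|\Delta\phi_i|)$. By \eqref{eq:inj}, $u$ is of class $C^{1,\tilde\mu}$, and therefore of class $C^{1,\mu}$. Moreover,
\[
|B_F|\le C\tilde\mu(|x|+|y|)^2=o(|x|+|y|).
\]
So $o$ is a degenerate light-like point, and it is the only light-like point. Outside $o$ the surface is time-like. Its mean curvature vanishes there, because $s_1,s_2$ are null coordinates and the mixed second derivative of the map is zero.
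\end{example}

\begin{example}[Proof of (2)]
The function $u(x,y):=\int_0^y|\phi|$ is smooth, since $\phi$ is flat at $0$. By \eqref{eq:AB},
\[
B_F=2|\phi(y)|,\qquad |A_F|=\phi'(y)\le\mu(B_F).
\]
The light-like points are all degenerate, and their image is the $x$-axis, which is space-like.
\end{example}

\begin{example}[Proof of (3)]
We set $T_1:=1/10$, $T_{j+1}:=\exp(-1/T_j)\le T_j^2/4$, and
\[
\mu(r):=r+\sum_{j\ge1}\min(r/T_j,\,T_j).
\]
Splitting the sum according to whether $T_j\ge\sqrt r$, we see that $\mu(r)\le5\sqrt r$ for $r\le1$. On $[T_{j+1},T_j^2]$ we have $\mu(r)\le5r/T_j$. The integral of $1/\mu$ over this interval is thus at least $(1+2T_j\log T_j)/5$, which tends to $1/5$. Hence $\mu$ is an Osgood modulus.

Let $\chi$ be a smooth even function which equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and is non-increasing on $[0,\infty)$. Let $\varepsilon>0$ be small, put $\varepsilon_j:=2^{-j}\varepsilon$, and define
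\begin{gather*}
\chi_j(\xi,y):=\chi(\xi/T_j^2)\chi(y/T_j),\qquad Q:=\sum_j\varepsilon_j\,y(1-\chi_j),\qquad \Psi:=\xi Q,\\
c(y):=-\int_0^yQ(0,y)\,dy,\qquad u(x,y):=\Psi(x-c(y),y)-\frac12\int_0^y(c')^2 .
\end{gather*}
Below, $\xi=x-c(y)$, and the constants $C$ do not depend on $\varepsilon$ or $j$.

Given $(\xi,y)\ne(0,0)$, let $j$ be the least index such that $|\xi|\ge T_j^2$ or $|y|\ge T_j$. Near this point, $\chi_i=1$ for $i<j$ and $\chi_i=0$ for $i>j$. So $Q=\varepsilon_jy(2-\chi_j)$ there. Since $y\,\partial_y\chi_j\le0$, we obtain
\begin{equation}\label{eq:Q}
\varepsilon_j\le Q_y\le C\varepsilon_j,\quad |\Psi_{\xi y}|\le C\varepsilon_j,\quad
|\Psi_{\xi\xi}|\le\frac{C\varepsilon_j}{T_j},\quad |\Psi_{yy}|\le\frac{C\varepsilon_j|\xi|}{T_j}.
\end{equation}
The last two derivatives vanish unless $|\xi|\le2T_j^2$. Note that $j\to\infty$ as $(\xi,y)\to(0,0)$. In particular $c$ is $C^2$, with $c''(y)\ne0$ for $y\ne0$, and $u$ is $C^2$ outside $o$. The first derivatives of $\xi y\chi_i$ are bounded by $CT_i$, and the second derivatives by $C/T_i$. Summing over $i$, we see that $\Psi$, and hence $u$, is of class $C^{1,\mu}$.

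With $\kappa(s):=1-\chi(s)-s\chi'(s)$, which vanishes on $[-1,1]$, we have
\[
E:=\Psi_\xi+c'=\sum_i\varepsilon_i\,y\,\chi(y/T_i)\,\kappa(\xi/T_i^2).
\]
Only indices with $T_i^2\le|\xi|$ contribute. They satisfy $i\ge j$ and $T_i=\min(|\xi|/T_i,T_i)$. Therefore
\[
|E|\le C\varepsilon_j\mu(|\xi|)\le C\varepsilon_j\sqrt{|\xi|}.
\]
By \eqref{eq:AB2}, $B_F=2\xi Q_y-E^2$. So, if $\varepsilon$ is small enough,
\[
\varepsilon_j|\xi|\le|B_F|\le C\varepsilon_j|\xi| .
\]
It follows that $o$ is degenerate and that $\Sigma_F$ is the curve $x=c(y)$, which contains no segment. Thus $F(\Sigma_F)$ contains no segment either.

Finally, $|\xi|/T_j\le2\mu(|\xi|)$ when $|\xi|\le2T_j^2$. So \eqref{eq:AB2} and \eqref{eq:Q} give
\[
|A_F|\le C\varepsilon_j\mu(|\xi|)\le C\mu(\varepsilon_j|\xi|)\le C\mu(|B_F|),
\]
and $F\in\W_\mu$.
\end{example}

\section{Proof of Theorem \ref{thm:D}}

We may assume $\alpha<1$. By Corollary \ref{cor:B}, the first assertion follows once we show that each light-like point $o$ is degenerate. Suppose not, and use the notation of Section 1. Now $B$ and $V$ are $C^{1,\alpha}$, and so is the flow $\Phi_s$ of $V$. On $\{B\ne0\}$, equation \eqref{eq:div} becomes
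\begin{equation}\label{eq:D}
\dv V-q_0-\tfrac12V\cdot\nabla\log|B|=\pm nH_Fw .
\end{equation}
Put $e:=\nabla B(o)$. By Corollary \ref{cor:inv}, $B(\Phi_s(o))=0$. Hence, for a small fixed $T>0$,
\[
B(\Phi_s(\ell e))=\lambda(s)\,\ell\,\bigl(1+O(\ell^\alpha)\bigr)\qquad(0\le s\le T,\ \ell\to+0)
\]
holds uniformly in $s$, where $\lambda$ is continuous and positive.

We integrate \eqref{eq:D} along $s\mapsto\Phi_s(\ell e)$ over $[0,T]$. Since $\dv V-q_0$ is $C^{0,\alpha}$, the left-hand side gives $\Theta+O(\ell^\alpha)$, where $\Theta$ is independent of $\ell$. On this curve $H_F$ is continuous and non-zero, so it has constant sign. The right-hand side therefore gives a number whose absolute value lies between $\sqrt\ell/C$ and $C\sqrt\ell$. Letting $\ell\to0$, we first get $\Theta=0$, and then $\sqrt\ell\le C\ell^\alpha$. This contradicts $\alpha>1/2$.

The second assertion is proved by the following example.

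\begin{example}
We use the metric $-dt^2+dx_1^2+dx_2^2$ and polar coordinates $(r,\vartheta)$ in the $x_1x_2$-plane. For $r$ near $1$, we set
\[
\psi:=r-\frac1r,\qquad \beta:=\frac{1-r^{-2}}{1+\sgn(r-1)\psi^2},\qquad
f:=\vartheta+\int_1^r\psi\,\sgn(\beta)\sqrt{|\beta|}\,dr .
\]
Then $B=1-r^{-2}-\psi^2|\beta|=\beta$, and so $f_r=\psi w$. This derivative is the product of $|r-1|^{3/2}$ and a $C^{1,1}$-function. Hence $f$ is of class $C^{2,1/2}$. For $r\ne1$,
\[
2H_F=\frac{A_F}{|B|^{3/2}}=\dv\Bigl(\frac{\nabla f}{w}\Bigr)=\frac{(r\psi)'}{r}=2 .
\]
The light-like points form the set $r=1$, whose image is the null helix $(\vartheta,\cos\vartheta,\sin\vartheta)$. None of them is degenerate, since $\beta'(1)=2$. \qed
\end{example}

By \cite[Theorem 1.1]{HKKUY}, no real analytic surface of non-zero constant mean curvature changes type. The regularity of the above example matches that of the $(2,5)$-cuspidal edges found on space-like constant mean curvature surfaces by Honda, Koiso and Saji \cite{HKS}.

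\section{Proof of Proposition \ref{prop:E}}

We use the following results of Bartnik and Simon.

\begin{fact}[{\cite[Section 1, Theorem 4.1 and Corollary 4.2]{BS}}]\label{fact:BS}
Let $D\subset\R^n$ be an open ball and $\varrho\in L^\infty(D)$. For each $1$-Lipschitz function $\varphi$ on $\partial D$, the functional $\int_D(\sqrt{1-|\nabla u|^2}-\varrho u)\,dx$ has a unique maximizer $u_\varphi$ among the $1$-Lipschitz extensions of $\varphi$, and $\sup|u_\varphi-u_\psi|\le\sup|\varphi-\psi|$. Outside the union of the chords $\overline{xy}$ $(x,y\in\partial D)$ with $|\varphi(x)-\varphi(y)|=|x-y|>0$, the function $u_\varphi$ is $C^1$, satisfies $|\nabla u_\varphi|<1$, and is a weak solution of
\begin{equation}\label{eq:BS}
\dv\bigl(\nabla u/\sqrt{1-|\nabla u|^2}\bigr)=\varrho .
\end{equation}
\end{fact}

Let $f$ be the function defining the graph, and let $o$ be a light-like point. Take a ball $D$ centered at $o$ whose closure lies in the domain of $f$. Put $\varrho:=nH_F$ on $U_+$ and $\varrho:=0$ elsewhere, so that $f$ solves \eqref{eq:BS} on $U_+$. For $0<\varepsilon<1$, let $u^\varepsilon$ be the maximizer with boundary values $(1-\varepsilon)f$. By Fact \ref{fact:BS}, it is a space-like $C^1$-solution on all of $D$.

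At an interior maximum or minimum point of $f-u^\varepsilon$, we have $|\nabla f|=|\nabla u^\varepsilon|<1$. Near such a point both functions solve \eqref{eq:BS}. So their difference solves a linear uniformly elliptic equation in divergence form, and is constant near that point by the strong maximum principle \cite[Theorem 8.19]{GT}. It follows that $|f-u^\varepsilon|\le\varepsilon\sup_{\partial D}|f|$.

Letting $\varepsilon\to0$, we see that $f$ is the maximizer for its own boundary values. Since $|\nabla f(o)|=1$, Fact \ref{fact:BS} shows that $o$ lies on a chord of $D$ along which $f$ has slope $1$. This proves the first assertion.

For the second, we argue as in \cite{AHUY}, where the argument is attributed to Bartnik. Assume $o=0$ and $f(0)=0$, and put $e:=\nabla f(0)$. As $D$ can be taken arbitrarily large, $f(se)=s$ for all $s\in\R$. Since $f$ is $1$-Lipschitz, $|f(x)-s|\le|x-se|$. Letting $s\to\pm\infty$, we get $f(x)=x\cdot e$. \qed

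\appendix
\section{Computations in $\R^3_1$}

Consider the graph $v=u(x,y)$ in $\R^3_1$ with the metric $dx^2+2\,dy\,dv$. Its first fundamental form is $dx^2+2u_x\,dx\,dy+2u_y\,dy^2$. The normal field dual to $dv-du$ has squared length $-B_F$, and the second fundamental form with respect to it is the Hessian of $u$. Contracting with the cofactor matrix of the first fundamental form, we get
\begin{equation}\label{eq:AB}
B_F=2u_y-u_x^2,\qquad \pm A_F=2u_yu_{xx}-2u_xu_{xy}+u_{yy}.
\end{equation}
Suppose that $u=\Psi(\xi,y)-\frac12\int_0^y(c')^2$ with $\xi=x-c(y)$, and put $E:=\Psi_\xi+c'$. Then
\begin{gather*}
u_x=\Psi_\xi,\quad u_y=\Psi_y-c'\Psi_\xi-\tfrac12(c')^2,\quad u_{xx}=\Psi_{\xi\xi},\quad u_{xy}=\Psi_{\xi y}-c'\Psi_{\xi\xi},\\
u_{yy}=\Psi_{yy}-2c'\Psi_{\xi y}+(c')^2\Psi_{\xi\xi}-c''E .
\end{gather*}
Substituting these into \eqref{eq:AB}, we obtain
\begin{equation}\label{eq:AB2}
B_F=2\Psi_y-E^2,\qquad \pm A_F=2\Psi_y\Psi_{\xi\xi}+\Psi_{yy}-E\,(2\Psi_{\xi y}+c'').
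\end{equation}

\begin{thebibliography}{99}
\bibitem{AHUY} S.~Akamine, A.~Honda, M.~Umehara and K.~Yamada, \emph{Bernstein-type theorem for zero mean curvature hypersurfaces without time-like points in Lorentz-Minkowski space}, arXiv:1907.01754.
\bibitem{BS} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.
\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces}, Ann. of Math. \textbf{104} (1976), 407--419.
\bibitem{DM} C.~De Filippis and G.~Mingione, \emph{Light rays of Lorentzian graphs and the Born--Infeld model}, arXiv:2609.25449.
\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.
\bibitem{fluid} S.~Fujimori, Y.~W.~Kim, S.-E.~Koh, W.~Rossman, H.~Shin, M.~Umehara, K.~Yamada and S.-D.~Yang, \emph{Zero mean curvature surfaces in Lorentz-Minkowski $3$-space and $2$-dimensional fluid mechanics}, arXiv:1309.2459.
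\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Ha} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem{HKKUY} A.~Honda, M.~Koiso, M.~Kokubu, M.~Umehara and K.~Yamada, \emph{Mixed type surfaces with bounded mean curvature in $3$-dimensional space-times}, arXiv:1508.02514.
\bibitem{HKS} A.~Honda, M.~Koiso and K.~Saji, \emph{Fold singularities on spacelike CMC surfaces in Lorentz-Minkowski space}, arXiv:1509.03050.
\bibitem{Kl} V.~A.~Klyachin, \emph{Zero mean curvature surfaces of mixed type in Minkowski space}, Izv. Math. \textbf{67} (2003), 209--224.
\bibitem{P} E.~A.~Paxton, \emph{Embeddedness of timelike maximal surfaces in $(1+2)$ Minkowski space}, arXiv:1902.08952.
\bibitem{UY0} M.~Umehara and K.~Yamada, \emph{Surfaces with light-like points in Lorentz-Minkowski $3$-space with applications}, arXiv:1707.07396.
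\bibitem{UY1} M.~Umehara and K.~Yamada, \emph{Hypersurfaces with light-like points in a Lorentzian manifold}, J. Geom. Anal. \textbf{29} (2019), 3405--3437. Numbering as in arXiv:1806.09233.
\bibitem{UY2} M.~Umehara and K.~Yamada, \emph{Hypersurfaces with light-like points in a Lorentzian manifold II}, arXiv:2003.12254.
\end{thebibliography}

\end{document}
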